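# Separating Entangled Measurements from Wired Nonsignaling Resources with the Fewest Parties

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper compares networks of bipartite quantum sources and entangled measurements with networks of locally wired nonsignaling resources and global shared randomness. The former are known to outperform wired $K$-party resources when there are $K+2$ parties. It is shown here that $K+1$ parties suffice for every $K\ge2$, which is optimal. The proof rests on a constraint that wirings obey but causal theories in general do not. For three parties the constraint gives a two-setting Bell inequality with bound $4$ that contains the inequality of Mao *et al.* as a special case. Two Bell pairs and a partial Bell measurement reach $3+\sqrt2$, and any two entangled pure states give a violation. For $n$ parties, the fraction of a quantum star-network behavior that wired $(n-1)$-party resources can account for can be made arbitrarily small.

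As an application, the separation is obtained in the minimal (3,2,2) scenario. This answers a question of Bierhorst and Prakash and proves a conjecture of Coiteux-Roy, Wolfe and Renou.

## 1. Introduction: wirings and entangled measurements

Measurements on entangled states can produce correlations that have no local hidden variable model [1]. These correlations cannot be used to signal, and there are stronger ones, such as the Popescu–Rohrlich (PR) box [2], that cannot be used to signal either. For two parties, nonsignaling boxes can therefore do everything that quantum states can.

In a network the comparison is harder. A party holding several boxes can only *wire* them, consulting them in turn and choosing each input in light of earlier outputs [3]. A party holding several quantum systems can also make an entangled measurement. Wirings cannot swap nonlocality to two parties who share no box [4]. However, once every pair may share boxes and all parties share randomness, the usual entanglement swapping experiment can be simulated [5]. PR boxes even pass the test of Rabelo *et al.* [6], which was designed to certify an entangled measurement [7].

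Bierhorst and Prakash [7] describe the situation using three classes of three-party behaviors, each allowing global shared randomness. The class $NS_2$ arises from wired bipartite nonsignaling resources, $Q_2$ from arbitrary measurements on bipartite quantum sources, and $GPT_2$ from bipartite sources in any causal theory. They ask whether the regions

$$\mathcal R_3=Q_2\setminus NS_2,\qquad \mathcal R_5=GPT_2\setminus(NS_2\cup Q_2)$$

contain any behaviors. Coiteux-Roy, Wolfe and Renou had conjectured that $NS_2$ is strictly smaller than $GPT_2$ (Conjecture 1 in Section V C of [8]).

Bierhorst [9] put wired networks on a rigorous footing by proving that they are consistent, nonsignaling and causal. He also showed that the known inequalities for $NS_2$ with three parties, two settings and two outcomes (the (3,2,2) scenario) all follow from that of Mao *et al.* [10],

$$\langle A_0B_0\rangle+\langle A_0B_1\rangle+\langle A_1B_0C_1\rangle-\langle A_1B_1C_1\rangle+2\langle A_0C_0\rangle\le4. \tag{1}$$

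Like every constraint obtained by nonfanout inflation [11], inequality (1) holds on all of $GPT_2$, so it cannot settle these questions.

The closest earlier result is due to Bierhorst, Ghosal and Patra [12], who separate bipartite quantum sources from wired $K$-party resources using $K+2$ parties. One party, who has no choice of setting, swaps a GHZ state to the others, who then violate (1) or its multipartite analog. They leave the case of $K+1$ parties open. Their construction cannot reach that case. The outcome of a party without settings can be drawn from shared randomness, after which the other $K$ parties need only one box.

This paper proves the separation with $K+1$ parties. The idea is that a party who consults a box can change the conditional marginals only of those parties who share it. An entangled measurement can steer everyone at once. To expose the difference we give the central party two settings and compare the steering that each produces.

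Several ingredients come from earlier work. Conditioning on all of one party's box outputs is used in [4, 12]. Following a wiring one step at a time is the method of Beigi and Gohari [13], applied to networks in [14]. Our second-moment bound resembles the covariance decomposition of [15], although that decomposition is obeyed by quantum networks and our bound is not. For $n$ parties we use chained Bell inequalities [16] to certify randomness, as in [17] and, for GHZ states, [18].

Section 2 recalls the framework of [9] and proves the steering bound. Section 3 treats three parties and Section 4 treats any number. Section 5 specializes to the (3,2,2) scenario and shows that both $\mathcal R_3$ and $\mathcal R_5$ are nonempty there.

## 2. Wired resources: the framework, conditioning along a path, and a bound on steering

### 2.1. Networks and their joint distribution

A *wired network* consists of finitely many nonsignaling resources $R_k$ with finite input and output sets, each shared by some of the parties, together with a decision tree for each party. Given her setting and the outputs seen so far, a party's tree tells her which resource to consult next and with which input. She consults each of her resources exactly once. Her *transcript* is her path through the tree, and her *outcome* is a function of it. Private randomness counts as a one-party resource.

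The joint distribution of all outputs is

$$\mathbb P(\vec a_1,\vec a_2,\ldots\mid\text{settings})=\prod_kR_k(\vec a_k|\vec x_k), \tag{2}$$

where each party's inputs are read from her tree, using her own setting and outputs. We use three facts from Sections 2.1, 2.3 and 3.1 of [9].

- **(F1)** Marginals of a nonsignaling distribution are nonsignaling. So are the distributions obtained by conditioning on some parties' inputs and outputs.
- **(F2)** Formula (2) defines a normalized, nonsignaling distribution of transcripts.
- **(F3)** Summing (2) over one party's outputs gives the same formula for the remaining parties, with each resource replaced by its marginal on those parties.

**Definition.** $NS_K$ is the convex hull of the behaviors of wired networks in which every resource is shared by at most $K$ parties.

The convex hull accounts for global shared randomness. There is no bound on the number or size of the resources. Our Bell inequalities are linear, so it suffices to prove them for a single wired network. They then hold on $NS_K$ and on its closure $\overline{NS_K}$.

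### 2.2. Conditioning along a path

Single out one party, Charlie, and fix his setting. By (F3), the probability of his transcript $T$ is the product of the one-party marginals $R_k(o|x)$ along it. He therefore performs a random walk down his tree. At a node $\nu$ that prescribes input $x$ to resource $R_k$, he moves to the child $\nu o$ with probability $R_k(o|x)$. We consider only nodes reached with positive probability.

To each such node $\nu$, associate a wired network of the other parties. They keep their trees, and the resources are changed as follows.

- A resource that Charlie consulted on the way to $\nu$, with input $x$ and output $o$, becomes the conditional resource $R_k^{o,x}$.
- A resource that he shares but has not yet consulted becomes its marginal on the other parties.
- All other resources stay the same.

By (F1) and (F2), this network has a nonsignaling distribution $\mathbb P_\nu$.

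**Lemma 1.** *At the initial node for Charlie's setting, $\mathbb P_\nu$ is the marginal distribution of the other parties. At a terminal node $t$, it is their distribution conditioned on $T=t$. If Charlie gives input $x$ to $R_k$ at $\nu$, then*

$$\mathbb P_\nu=\sum_oR_k(o|x)\,\mathbb P_{\nu o}, \tag{3}$$

*and a party who does not share $R_k$ has the same marginal under $\mathbb P_\nu$ and every $\mathbb P_{\nu o}$.*

*Proof.* The first statement is (F3). The second follows on dividing (2) by the probability of $t$, one factor at a time.

For (3), fix the other parties' settings and outputs, which fixes all their inputs. The products (2) for $\mathbb P_\nu$ and $\mathbb P_{\nu o}$ then differ only in the $k$th factor. These factors satisfy

$$R_k(\vec a|\vec x)=\sum_oR_k(o|x)\,R_k^{o,x}(\vec a|\vec x),$$

where $\vec a$ and $\vec x$ belong to the other parties who share $R_k$.

Finally, by (F3), a party's marginal depends only on her tree and on the resources she shares. If $R_k$ is not among them, none of them changes between $\nu$ and $\nu o$. ∎

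### 2.3. A bound on simultaneous steering

For each party $i$ other than Charlie, fix a setting and a function $f_i$ of her transcript, with values in a common Euclidean space. The amount by which Charlie steers her is

$$F_i=\mathbb E(f_i\mid T)-\mathbb E(f_i).$$

**Lemma 2.** *If no resource is shared by all three of $i$, $j$ and Charlie, then*

$$\mathbb E(F_i\cdot F_j)=0. \tag{4}$$

*If each of Charlie's resources is shared with at most $L$ other parties, then*

$$\mathbb E\Big\|\sum_iF_i\Big\|^2\le L\sum_i\mathbb E\|F_i\|^2. \tag{5}$$

*Proof.* Let $\nu_0,\nu_1,\ldots$ be Charlie's walk, and let $M_{i,s}$ be the mean of $f_i$ under $\mathbb P_{\nu_s}$. Put $\delta_{i,s}=M_{i,s}-M_{i,s-1}$. Lemma 1 gives $F_i=\sum_s\delta_{i,s}$, and (3) gives $\mathbb E(\delta_{i,s}\mid\nu_{s-1})=0$. The node $\nu_{s-1}$ determines all earlier increments, so increments from different steps are orthogonal. Hence

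$$\mathbb E(F_i\cdot F_j)=\sum_s\mathbb E(\delta_{i,s}\cdot\delta_{j,s})\qquad\text{for all }i,j.$$

By the last part of Lemma 1, $\delta_{i,s}=0$ unless party $i$ shares the resource consulted at step $s$. This proves (4). Under the second hypothesis, at most $L$ increments are nonzero at each step, so $\|\sum_i\delta_{i,s}\|^2\le L\sum_i\|\delta_{i,s}\|^2$. Taking expectations and summing over $s$ proves (5). ∎

Lemma 2 places no condition on the resources that Charlie does not share. This is why it survives when the swapped-to parties hold boxes of their own.

## 3. Three parties: an inequality and its quantum violation

### 3.1. The inequality

Alice, Bob and Charlie have settings $x,y,z\in\{0,1\}$. Alice and Bob have outcomes $A_x,B_y\in\{\pm1\}$. For $z=0$, Charlie has an outcome $C_0\in\{\pm1\}$. For $z=1$ he has four outcomes, written as

$$(D,G)\in\{(+1,0),\,(-1,0),\,(0,+1),\,(0,-1)\}.$$

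**Theorem 1.** *Every behavior in $\overline{NS_2}$ satisfies*

$$\begin{aligned}I:={}&2\langle A_0C_0\rangle+\langle B_0C_0\rangle+\langle B_1C_0\rangle+\langle A_1B_0D\rangle-\langle A_1B_1D\rangle\\&+2\langle A_0G\rangle-\langle B_0G\rangle-\langle B_1G\rangle\le4.\end{aligned} \tag{6}$$

If $G$ is always zero and we write $D=C_1$, then (6) is (1) with Alice and Charlie interchanged.

*Proof.* Put $B_\pm=(B_0\pm B_1)/2$, with expectations extended linearly. Then

$$I/2=\langle(A_0+B_+)C_0\rangle+\langle A_1B_-D\rangle+\langle(A_0-B_+)G\rangle. \tag{7}$$

Consider one wired network. Write $\langle\cdot\rangle_t$ for expectation under $\mathbb P_t$, and set $a_t=\langle A_0\rangle_t$ and $b_t=\langle B_+\rangle_t$. Both numbers lie in $[-1,1]$. By (4), for *either* setting of Charlie,

$$\mathbb E(a_Tb_T)=\langle A_0\rangle\langle B_+\rangle. \tag{8}$$

Take $z=0$. The transcript fixes $C_0$, and $(1-C_0a_t)(1-C_0b_t)\ge0$ gives $C_0(a_t+b_t)\le1+a_tb_t$. Averaging with (8), we obtain

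$$\langle(A_0+B_+)C_0\rangle\le1+\langle A_0\rangle\langle B_+\rangle. \tag{9}$$

Take $z=1$. The transcript fixes $(D,G)$, and we claim that

$$D\langle A_1B_-\rangle_t+G(a_t-b_t)\le1-a_tb_t. \tag{10}$$

If $G=\pm1$, this says $(1-Ga_t)(1+Gb_t)\ge0$, which is true. If $D=\pm1$, choose $s=\pm1$ with $sb_t=|b_t|$. Because $\mathbb P_t$ is nonsignaling,

$$\begin{aligned}2|b_t|+2D\langle A_1B_-\rangle_t&=\langle(s+DA_1)B_0\rangle_t+\langle(s-DA_1)B_1\rangle_t\\&\le\big\langle\,|s+DA_1|+|s-DA_1|\,\big\rangle_t=2.\end{aligned}$$

Thus $D\langle A_1B_-\rangle_t\le1-|b_t|\le1-a_tb_t$, which proves (10). Averaging with (8) gives

$$\langle A_1B_-D\rangle+\langle(A_0-B_+)G\rangle\le1-\langle A_0\rangle\langle B_+\rangle. \tag{11}$$

Adding (9) and (11) cancels the nonlinear term and yields $I\le4$. ∎

### 3.2. Violation by two entangled pairs

Write $|\Phi^\pm\rangle=(|00\rangle\pm|11\rangle)/\sqrt2$. Charlie shares one copy of $|\Phi^+\rangle$ with Alice and another with Bob. His first qubit is the one paired with Alice. Alice and Bob measure

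$$A_0=\sigma_z,\qquad A_1=\sigma_x,\qquad B_y=\big(\sigma_z+(-1)^y\sigma_x\big)/\sqrt2. \tag{12}$$

For $z=0$, Charlie measures $\sigma_z$ on his first qubit. For $z=1$, he makes the partial Bell measurement

$$|\Phi^\pm\rangle\mapsto(\pm1,0),\qquad|01\rangle\mapsto(0,+1),\qquad|10\rangle\mapsto(0,-1).$$

Up to a bit flip on one qubit, this is the measurement available with linear optics [19].

Each of the four outcomes has probability $1/4$ and leaves Alice and Bob in the corresponding basis state. The three terms of (7) are therefore $1$, $\frac1{2\sqrt2}$ and $\frac12+\frac1{2\sqrt2}$, so

$$I=3+\sqrt2>4.$$

The violation tolerates noise. Replacing each pair by $v|\Phi^+\rangle\langle\Phi^+|+(1-v)\mathbb 1/4$ has the effect of multiplying each observable in (12) by $v$. Then $I=3v+(v+v^2)/\sqrt2$, which exceeds $4$ for $v\ge0.9183$. A Bell-state fidelity of $0.939$ is thus enough. The four-party test of [12], which uses three pairs, has a reported threshold of $0.941$.

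Maximal entanglement is not needed.

**Proposition 1.** *Inequality (6) can be violated whenever Charlie shares one entangled pure state with Alice and another with Bob.*

*Proof.* Write the states in Schmidt form as $\sum_i\sqrt{p_i}|ii\rangle$ and $\sum_j\sqrt{q_j}|jj\rangle$, with $\kappa=\min(p_0q_0,p_1q_1)>0$. Alice and Bob use (12) on the span of $|0\rangle,|1\rangle$ and the identity on its complement. Let $s_i$ be the eigenvalue of $A_0$ on $|i\rangle$. For $z=0$, Charlie measures the index $i$ and reports $C_0=s_i$.

For $z=1$ he filters, in the manner of [20]. The outcomes $D=\pm1$ have the measurement operators $|v_\pm\rangle\langle v_\pm|$, where

$$|v_\pm\rangle=\sqrt{\frac{\kappa}{2p_0q_0}}\,|00\rangle\pm\sqrt{\frac{\kappa}{2p_1q_1}}\,|11\rangle.$$

The sum of these operators is diagonal and at most $\mathbb 1$. He completes the measurement with nonnegative multiples of $|ij\rangle\langle ij|$, on which he reports $G=s_i$.

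Each outcome $D=\pm1$ has probability $\kappa$ and prepares $|\Phi^\pm\rangle$ for Alice and Bob. Also $C_0=A_0$ always, and $G=A_0$ whenever $D=0$. Substituting in (7) gives

$$I/2=2+\langle(A_0B_+-1)|D|\rangle+\langle A_1B_-D\rangle=2+2\kappa(\sqrt2-1)>2.\qquad∎$$

### 3.3. Separable measurements in other causal theories

The proof of Theorem 1 needs a restriction on only one of the six measurements. Consider any causal probabilistic theory with replicable devices [8], with three independent bipartite sources and global shared randomness. Call a measurement of Charlie *separable* if it is a coarse-graining of a finite measurement with product effects $e_t\otimes e'_t$. Here $e_t$ acts on the system he shares with Alice, and $e'_t$ acts on the one he shares with Bob.

**Proposition 2.** *If Charlie's measurement for $z=1$ is separable for each value of the shared randomness, then (6) holds, whatever the other five measurements are.*

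*Proof.* Fix the shared randomness and let Charlie record $t$. Form the cut inflation [11], in which Alice and Bob are connected to two independent copies of their common source. By causality, the Alice–Charlie and Bob–Charlie marginals are unchanged, while Alice and Bob become independent. Averaging $C_0(A_0+B_y)\le1+A_0B_y$ in this network gives (9).

For $z=1$, the probability of $(A,B,t)$ in the cut network is the product of a factor involving $(A,e_t)$ and a factor involving $(B,e'_t)$. Alice and Bob are therefore also independent given $t$. So $\mathbb E(a_Tb_T)$ equals the cut network's value of $\langle A_0B_+\rangle$, which is $\langle A_0\rangle\langle B_+\rangle$.

The numbers $a_t,b_t$ and the distribution of $T$ depend only on the unchanged marginals. Hence (8) holds for $z=1$ in the original network. The proof of (10) used only nonsignaling, so (11) follows. ∎

Given bipartite sources, a violation of (6) thus witnesses an entangled measurement without assuming quantum theory. Some assumption on the sources is needed to certify that a specified measurement is entangled [21].

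## 4. Any number of parties: ruling out resources shared by all but one

One nonsignaling resource shared by all $n$ parties reproduces any $n$-party quantum behavior. We now show that nothing less suffices, even when the quantum sources are bipartite.

**Theorem 2.** *Let $n\ge3$.*

*(i) A star network of $n-1$ Bell pairs has a behavior outside $\overline{NS_{n-1}}$.*

*(ii) For every $\epsilon>0$, a star network with $n-1$ Bell pairs on each link has a behavior $\mathbb P$ with the following property. If $\mathbb P=w\mathbb P'+(1-w)\mathbb P''$ is a convex decomposition with $\mathbb P'\in\overline{NS_{n-1}}$ and $\mathbb P''$ any behavior, then $w\le\epsilon$.*

### 4.1. The quantum strategy

Put $m=n-1$. The parties are Charlie and Alice $1,\ldots,$ Alice $m$. Fix positive integers $r$ and $N$, and let $J=\mathbb F_2^r$ and $d=2^r$. Charlie shares the state $d^{-1/2}\sum_{j\in J}|jj\rangle$, that is, $r$ Bell pairs, with each Alice.

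For $u\in J^m$ and $h\in J$, write $u+h=(u_1+h,\ldots,u_m+h)$. For Charlie's settings $z=0,1$, define

$$H_0(u)=J,\qquad H_1(u)=\operatorname{span}\{u_1+u_i:2\le i\le m\}.$$

Since $H_z(u+h)=H_z(u)$, the sets $O=\{u+h:h\in H_z(u)\}$ partition $J^m$ for each $z$. We call them *cells*. A cell determines the subspace $H_O=H_z(u)$ and the offsets $c_i=u_1+u_i\in H_O$. Its projection onto every coordinate is the same coset $S_O=u_1+H_O$.

On setting $z$, Charlie measures in the orthonormal basis

$$|O,\chi\rangle=|H_O|^{-1/2}\sum_{h\in H_O}\chi(h)\,|u+h\rangle. \tag{13}$$

Here $O$ runs over the cells for $z$, $u$ is a fixed element of $O$, and $\chi$ runs over the homomorphisms $H_O\to\{\pm1\}$. The vectors are real, so each outcome $(O,\chi)$ has probability $d^{-m}$ and leaves the Alices in the state (13).

Each Alice has outcomes $j\in J$. On setting $0$ she measures in the basis $\{|j\rangle\}$. For each $h\ne0$, fix a homomorphism $\sigma_h:J\to\{\pm1\}$ with $\sigma_h(h)=-1$. On setting $(h,\phi)$ she measures in the orthonormal basis

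$$|j;h,\phi\rangle=\cos\phi\,|j\rangle+\sigma_h(j)\sin\phi\,|j+h\rangle. \tag{14}$$

The allowed angles are $\pm\phi_l$, where $\phi_l=l\pi/(4N)$ and $0<l<2N$.

### 4.2. The inequality

The following definitions apply to any behavior with these settings and outcomes. To each outcome $(O,\chi)$ of Charlie we attach two kinds of test.

In the *cell test*, all Alices use setting $0$. The test fails if $(j_1,\ldots,j_m)\notin O$.

In the *chain for* $h\in H_O\setminus\{0\}$, Alices $3,\ldots,m$ use setting $(h,\pi/4)$. Given their outcomes, put

$$\tau=\chi(h)\,\sigma_h(c_2)\prod_{i\ge3}\sigma_h(j_i),$$

and define:

- $W_0$ as Alice 1's outcome on setting $0$, and $W_{2N}$ as that outcome plus $h$;
- $W_l$, for even $l$ with $0<l<2N$, as Alice 1's outcome on setting $(h,\phi_l)$;
- $W_l$, for odd $l$, as $c_2$ plus Alice 2's outcome on setting $(h,\tau\phi_l)$.

For $1\le l\le2N$, link $l$ fails if $W_{l-1}\ne W_l$. Its failure probability is a sum over $j_3,\ldots,j_m$, with each term evaluated at the settings that $\tau$ prescribes. No communication is involved: this rule only selects which probabilities of the behavior enter the sum.

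With Charlie's setting equal to $z$, define

$$\Delta_z=\sum_{O,\chi}\Big[2\,\mathbb P(O,\chi,\text{ cell test fails})+\frac1{|H_O|}\sum_{h\in H_O\setminus\{0\}}\sum_{l=1}^{2N}\mathbb P(O,\chi,\text{ link }l\text{ for }h\text{ fails})\Big].$$

Also define

$$\Gamma=\sum_{O,\chi}\mathbb P(O,\chi\mid z=1)\Big(\frac1{|H_O|}-\frac1d\Big).$$

All three quantities are linear in the behavior, with nonnegative coefficients.

**Proposition 3.** *Every behavior in $\overline{NS_{n-1}}$ satisfies*

$$\Gamma\le64m^2(\Delta_0+\Delta_1). \tag{15}$$

*Proof.* Consider one wired network. Let $\alpha_i(t)\in\mathbb R^J$ be the distribution of Alice $i$'s setting-$0$ outcome given Charlie's transcript $t$, and let $\mu_i$ be its unconditional distribution. Write $U_S$ for the uniform distribution on a set $S$. Appendix A shows, from nonsignaling alone, that for each setting $z$ and each $i$,

$$\mathbb E\|\alpha_i(T)-U_{S_O}\|^2\le2\Delta_z. \tag{16}$$

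For $z=0$ we have $S_O=J$. Since $\mu_i=\mathbb E\,\alpha_i(T)$, convexity gives $\|\mu_i-U_J\|^2\le2\Delta_0$.

Now take $z=1$, and put $F_i=\alpha_i(T)-\mu_i$ and $V=U_{S_O}-U_J$. Then $\mathbb E\|V\|^2=\Gamma$, and the triangle inequality gives

$$\big(\mathbb E\|F_i-V\|^2\big)^{1/2}\le\eta:=\sqrt{2\Delta_0}+\sqrt{2\Delta_1}.$$

Thus small failure probabilities force Charlie to steer all $m$ Alices by nearly the same vector. But each of his resources reaches at most $m-1$ of them. Apply (5) with $L=m-1$, taking $f_i$ to be the indicator vector of Alice $i$'s outcome:

$$m(\sqrt\Gamma-\eta)\le\Big(\mathbb E\Big\|\sum_iF_i\Big\|^2\Big)^{1/2}\le\sqrt{m(m-1)}\,(\sqrt\Gamma+\eta).$$

Rearranging gives $\sqrt\Gamma\le(\sqrt m+\sqrt{m-1})^2\eta\le4m\eta$. Since $\eta^2\le4(\Delta_0+\Delta_1)$, inequality (15) follows. ∎

### 4.3. The violation

*Proof of Theorem 2.* In the quantum strategy the cell test never fails. By Appendix B, each link fails with probability $\sin^2(\pi/4N)$ given Charlie's outcome. Hence

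$$\Delta_0+\Delta_1\le4N\sin^2\frac{\pi}{4N}\le\frac{\pi^2}{4N}. \tag{17}$$

For (i), take $r=1$. For $z=1$, the strings $0\cdots0$ and $1\cdots1$ each form a cell with $H_O=\{0\}$, and all other cells have $H_O=J$. So $\Gamma=2\cdot2^{-m}\cdot\frac12=2^{-m}$. By (17), inequality (15) is violated as soon as $N>16\pi^2m^22^m$.

For (ii), take $r=m$. Every cell for $z=1$ has $|H_O|\le2^{m-1}$, so *every* behavior has $\Gamma\ge2^{-m}$. By (15), $\mathbb P'$ has $\Delta_0+\Delta_1\ge2^{-m}/(64m^2)$. Since $\Delta_0+\Delta_1$ is nonnegative on $\mathbb P''$, (17) gives

$$w\le16\pi^2m^22^m/N,$$

which is at most $\epsilon$ for large $N$. ∎

## 5. An application: the regions $\mathcal R_3$ and $\mathcal R_5$ in the (3,2,2) scenario

In any scenario smaller than (3,2,2), every nonsignaling behavior can be simulated by bipartite resources and shared randomness (Section SM 3 of [7]). The separation appears as soon as this allows.

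**Theorem 3.** *In the (3,2,2) scenario there is a behavior in $Q_2\setminus\overline{NS_2}$. There is also a behavior in $GPT_2\setminus\overline{NS_2}$ that is not quantum. In particular, $\mathcal R_3$ and $\mathcal R_5$ are nonempty and $NS_2\subsetneq GPT_2$.*

*Proof.* Let Charlie have a binary outcome $C_1$ for $z=1$, and put $D=(1+C_1)/2$ and $G=(1-C_1)/2$. Theorem 1 becomes

$$\langle(2A_0+B_0+B_1)C_0\rangle+\tfrac12\langle A_1(B_0-B_1)(1+C_1)\rangle+\tfrac12\langle(2A_0-B_0-B_1)(1-C_1)\rangle\le4. \tag{18}$$

To violate it, we take the arrangement in Theorem 1 of [7] and replace the Bell pairs by weakly entangled states. With $p=1/34$, Charlie shares

$$\sqrt{1-p}\,|00\rangle+\sqrt p\,|11\rangle\ \text{ with Alice},\qquad\sqrt p\,|00\rangle+\sqrt{1-p}\,|11\rangle\ \text{ with Bob}.$$

Alice measures as in (12), and Bob measures $B_y=(15\sigma_z+(-1)^y8\sigma_x)/17$. Charlie measures $C_0=\sigma_z\otimes\mathbb 1$ or $C_1=2|\Phi^+\rangle\langle\Phi^+|-\mathbb 1$.

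Then $\langle A_0\rangle=16/17$ and $\langle B_+\rangle=-240/289$. The outcome $C_1=+1$ has probability $p(1-p)=33/1156$. It prepares $|\Phi^+\rangle$, in which $A_0$ and $B_+$ have mean zero. The three terms of (7) therefore sum to

$$\Big(1-\frac{16}{17}\cdot\frac{240}{289}\Big)+\frac{33}{1156}\cdot\frac8{17}+\Big(\frac{16}{17}+\frac{240}{289}\Big)=2+\frac1{289}.$$

This behavior $\mathbb P_Q\in Q_2$ thus gives $4+2/289$ in (18), which proves the first claim.

For the second claim, let $\mathbb P_{PR}\in NS_2$ be the behavior in which Charlie always reports $+1$, while Alice and Bob use a PR box with $A_xB_y=(-1)^{xy}$. The class $GPT_2$ is convex and contains $Q_2$ and $NS_2$ [7–9]. It therefore contains $(1-\epsilon)\mathbb P_Q+\epsilon\mathbb P_{PR}$, which still violates (18) for small $\epsilon>0$.

Quantum observables satisfy $B_+^2+B_-^2\le\mathbb 1$. By the Cauchy–Schwarz inequality, every bipartite quantum behavior thus obeys

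$$15\langle A_0B_+\rangle+8\langle A_1B_-\rangle\le17.$$

So does every tripartite quantum behavior conditioned on $C_1=+1$. The conditional value is $17$ for $\mathbb P_Q$ and $23$ for $\mathbb P_{PR}$, so it exceeds $17$ for the mixture. The mixture is therefore not quantum. ∎

Every relabeling of (1) holds on $Q_2$. Hence, unlike the (3,2,2) inequalities surveyed in [9], inequality (18) cannot be derived from that of Mao *et al.* It witnesses genuine tripartite nonlocality relative to wired boxes, though not in the stronger sense of [8].

## 6. Conclusion

Wired nonsignaling resources obey a steering constraint that does not follow from causality and that entangled measurements break. As a result, for $n\ge3$, wired $K$-party resources and shared randomness can simulate all $n$-party networks of bipartite quantum sources if and only if $K\ge n$. For three parties, two Bell pairs and one two-qubit entangled measurement give a noise-tolerant separation, and a separation persists with binary settings and outcomes.

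Some quantitative questions remain. We have not determined the largest values of (6) and (18) on $Q_2$, and the violation of (18) found here is small. The construction of Section 4 uses a number of settings that grows exponentially with $n$. It would be useful to know whether two settings per party suffice for every $n$.

## Appendix A. Proof of (16)

Fix a setting of Charlie and a transcript $t$ with outcome $(O,\chi)$. Abbreviate $H=H_O$, $S=S_O$ and $\alpha_i=\alpha_i(t)$. Under $\mathbb P_t$, let $e_0$ be the failure probability of the cell test, and let $e_h$ be the sum of the failure probabilities of the links for $h$. Put

$$e(t)=2e_0+\frac1{|H|}\sum_{h\in H\setminus\{0\}}e_h,$$

so that $\mathbb E\,e(T)=\Delta_z$.

Let $\operatorname{TV}$ denote total variation distance, and write $\alpha^h(j)=\alpha(j+h)$. For two jointly distributed variables, the distance between their distributions is at most the probability that they differ.

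Fix a nonzero $h\in H$ and condition on the outcomes $j_3,\ldots,j_m$ in its chain. By (F1), Alices 1 and 2 then have a nonsignaling behavior. So each $W_l$ has the same distribution in every link that contains it. By the triangle inequality, the distance between the distributions of $W_0$ and $W_{2N}$ is at most the sum of the conditional failure probabilities. Averaging over $j_3,\ldots,j_m$ and using convexity gives

$$\operatorname{TV}(\alpha_1,\alpha_1^h)\le e_h.$$

Let $\bar\alpha=|H|^{-1}\sum_{h\in H}\alpha_1^h$. Then $\operatorname{TV}(\alpha_1,\bar\alpha)\le|H|^{-1}\sum_{h\ne0}e_h$. The distribution $\bar\alpha$ is constant on $S$ and has mass $\alpha_1(S)\ge1-e_0$ there, so $\operatorname{TV}(\bar\alpha,U_S)\le e_0$.

When the cell test is passed, $j_i=j_1+c_i$. Hence $\operatorname{TV}(\alpha_i,\alpha_1^{c_i})\le e_0$. Since $c_i\in H$, the shift by $c_i$ preserves $U_S$. Combining these bounds gives $\operatorname{TV}(\alpha_i,U_S)\le e(t)$. Finally,

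$$\|\alpha_i-U_S\|^2\le\|\alpha_i-U_S\|_\infty\,\|\alpha_i-U_S\|_1\le2e(t),$$

and averaging over $t$ proves (16).

## Appendix B. The quantum failure probability of a link

Fix $(O,\chi)$ and a nonzero $h\in H_O$. In (14), the angle $0$ gives the setting-$0$ measurement. The angle $\pi/2$ gives the same measurement with $h$ added to the outcome. So in every link, including the first and last, Alice 1 uses an angle $\phi$ and Alice 2 uses an angle $\psi$ with $|\psi-\tau\phi|=\pi/(4N)$.

Each vector (14) is supported on one pair $\{j,j+h\}$, and an element of $O$ is determined by its first coordinate. Alice 1's outcome therefore singles out one pair $\{u,u+h\}\subseteq O$. Conditioned on this pair, the state being measured is $(|u\rangle+\chi(h)|u+h\rangle)/\sqrt2$.

The vector $|j;h,\pi/4\rangle$ is an eigenvector of the shift by $h$, with eigenvalue $\sigma_h(j)$. The outcomes $j_3,\ldots,j_m$ thus leave Alices 1 and 2 in the state

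$$\frac{|u_1,u_2\rangle+\xi\,|u_1+h,u_2+h\rangle}{\sqrt2},\qquad\xi=\chi(h)\prod_{i\ge3}\sigma_h(j_i).$$

The link fails when their outcomes are $(u_1,u_2+h)$ or $(u_1+h,u_2)$. Since $\tau=\xi\sigma_h(u_1)\sigma_h(u_2)$, the first has amplitude

$$\frac{-\sigma_h(u_2)\cos\phi\sin\psi+\xi\sigma_h(u_1)\sin\phi\cos\psi}{\sqrt2}=-\frac{\sigma_h(u_2)}{\sqrt2}\sin(\psi-\tau\phi).$$

Interchanging $u$ and $u+h$ shows that the second amplitude has the same modulus. The failure probability is therefore $\sin^2(\psi-\tau\phi)=\sin^2(\pi/4N)$.
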